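\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SJ}{\mathcal J}
\newcommand{\SD}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\be}{\mathbf e}
\newcommand{\bzero}{\boldsymbol 0}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Minimal translations in tilings of cones]{Minimal translations and tilings of convex polyhedral cones: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\R^n$ be a convex polyhedral cone and let $T$ be a compact set. Suppose that non-overlapping translates of $T$ lie in $C$ and cover $C\cap B(\bzero,R)$, where $R>\diam(T)$. A theorem of Yang and Zhang states that $C$ is a linear image of the orthant, and that $T$, if it is the closure of its interior, is a linear image of a finite union of unit cubes at integer positions.

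We give a short elementary proof. The minimal non-zero translation vectors turn out to be a basis generating $C$, and in this basis every axis-parallel chord of the half-open tile has length one.

One clause of the original statement needs a correction. The positions of the cubes are integral when $C$ has no obtuse angle, and for arbitrary $C$ when $R>\kappa(C)\diam(T)$, with an explicit constant $\kappa(C)$. A planar example shows that for an obtuse cone $R>\diam(T)$ is not enough. All other conclusions are proved under a hypothesis weaker than the original one.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $\R^+$ and $\Z^+$ be the sets of non-negative reals and non-negative integers. A \emph{convex polyhedral cone} is a set
$$C=a_1\R^++\cdots+a_r\R^+\subset\R^n$$
whose generators satisfy $\langle a_j,\beta\rangle>0$ for a common vector $\beta$. Since overlaps will be measured by volume, we always take $\R^n$ to be the span of $C$. The cone is \emph{regular} if it is generated by a basis of $\R^n$. The aim of this paper is to give a simple proof of the theorem of Yang and Zhang \cite{YZ} on translation tilings of such cones.

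\begin{defi}
Let $T\subset\R^n$ be compact, and let $\SJ\subset\R^n$ be discrete, that is, finite in every bounded set. The sets $T+t$, $t\in\SJ$, are the \emph{tiles}. The pair $(T,\SJ)$ is a \emph{local tiling} of $C$ if the tiles lie in $C$, their pairwise intersections have Lebesgue measure zero, and they cover a neighborhood of $\bzero$ in $C$. It is a \emph{tiling} of $C$ if moreover $T+\SJ=C$. The \emph{covered region} $U$ is the interior of $T+\SJ$ relative to $C$.
\end{defi}

\begin{remark}
Following \cite{YZ}, we give the name $T$ to a tile containing the origin, and shift $\SJ$ accordingly. Thus throughout the paper $\bzero\in T$ and $\bzero\in\SJ$, and hence $T\subset C$ and $\SJ\subset C$.
\end{remark}

\subsection{The structure of local tilings}

Write $x\preceq y$ if $y-x\in C$. A set $D\subset C$ is a \emph{lower set} if $\bzero\preceq x\preceq y\in D$ implies $x\in D$.

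\begin{thm}\label{thm:main}
Let $(T,\SJ)$ be a local tiling of a convex polyhedral cone $C$ such that $T\subset U$. (This holds whenever the tiles cover $C\cap B(\bzero,R)$ for some $R>\diam(T)$.) Then:

$(i)$ $C$ is regular.

$(ii)$ If $T=\overline{T^\circ}$, there are an invertible linear map $\varphi$ and a finite set $E\subset(\R^+)^n$ such that
$$C=\varphi((\R^+)^n),\qquad T=\varphi(E+[0,1]^n),$$
and the cubes $u+[0,1]^n$, $u\in E$, have disjoint interiors.

$(iii)$ If, in the situation of $(ii)$, $T\subset D\subset U$ for a lower set $D$, then $E$ and $\varphi^{-1}(\SJ\cap D)$ are subsets of $(\Z^+)^n$.
\end{thm}

To express $(iii)$ in terms of balls, let $\kappa(C)\geq1$ be the least constant such that
\begin{equation}\label{eq:kappa}
\bzero\preceq x\preceq y\quad\Longrightarrow\quad |x|\leq\kappa(C)\,|y|.
\end{equation}
It is finite: after scaling $\beta$ we have $|x|\leq\langle x,\beta\rangle$ on $C$, and $\langle x,\beta\rangle\leq\langle y,\beta\rangle$ when $x\preceq y$. If no two vectors of $C$ form an obtuse angle, then $\kappa(C)=1$, because $\langle x,y-x\rangle\geq0$ in \eqref{eq:kappa}. Taking $D=C\cap(T-C)$, we obtain

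\begin{cor}\label{cor:ball}
Let $(T,\SJ)$ be a local tiling of $C$ with $T=\overline{T^\circ}$, covering $C\cap B(\bzero,R)$ for some $R>\kappa(C)\diam(T)$. Then $T=\varphi(E+[0,1]^n)$ with $\varphi$ linear and $E\subset(\Z^+)^n$ finite. For a cone without obtuse angles, in particular for $(\R^+)^n$, the condition reads $R>\diam(T)$.
\end{cor}

For a tiling of the whole cone we may take $D=C$. This recovers Corollaries 1.1 and 1.2 of \cite{YZ}.

\begin{cor}\label{cor:global}
Only regular cones have tilings. If $(T,\SJ)$ tiles $(\R^+)^n$ and $T=\overline{T^\circ}$, then after a rescaling of the coordinate axes $T=E+[0,1]^n$, where $E,\SJ\subset(\Z^+)^n$ and $(\Z^+)^n$ is the direct sum $E\oplus\SJ$.
\end{cor}

Theorem 1.1 of \cite{YZ} asserts $(i)$, and $(ii)$ with $E\subset(\Z^+)^n$, for every cone and every $R>\diam(T)$. The only part of this which we do not prove is the integrality of $E$ when $C$ has an obtuse angle and $R\leq\kappa(C)\diam(T)$. That part is false.

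\begin{prop}\label{prop:example}
There is a local tiling $(T,\SJ)$ of a planar cone $C$, with $T=\overline{T^\circ}$ and covering $C\cap B(\bzero,R)$ for some $R>\diam(T)$, such that $T$ is not a linear image of $E+[0,1]^2$ for any $E\subset\Z^2$.
\end{prop}

The explanation is that integrality is established in \cite[Section 8]{YZ} for the standard orthant, whereas the linear map taking a regular cone to the orthant need not preserve balls.

\begin{remark}
In \cite{YZ}, assertion $(i)$ takes Sections 2--7 and an appendix. The tiling is restricted to faces, an irregular cone is shown to have a family of planar slices with a cut corner, and such slices are shown not to be tileable. Protasov and Zaitseva \cite{PZ} prove regularity for certain corners of self-affine polyhedral sets. They use the cone order, an induction over faces, and a `lily lemma' which forces two tiles shifted along different edges to overlap; for the cube structure they rely on \cite{YZ}.

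Our proof of $(i)$ also finds an overlap of two such tiles, but reads it off from the identity $a+(b+v)=b+(a+v)$. It needs no slices, no induction on the dimension, and no information about $\partial T$. The same identity is used for lattice points by Rao, Yang and Zhang \cite[Section 4]{RYZ}, who classify the direct sums in Corollary \ref{cor:global}, extending de Bruijn \cite{deB} and Niven \cite{Niven}.

Two ideas in the proof of $(ii)$ are borrowed. The descent in Lemma \ref{lem:boxes} is a short form of the one in \cite[Section 5]{YZ}. Comparing a tile with $T+\be_i$ comes from \cite[Section 8]{YZ}, which builds on Odlyzko \cite{Od}.
\end{remark}

\subsection{An application to self-affine tiles}

Let $\bA$ be a real expanding $n\times n$ matrix and let $\SD\subset\R^n$ have $|\det\bA|$ elements. The non-empty compact set $K$ with $\bA K=K+\SD$ is a \emph{self-affine tile} if it has interior points. It has a \emph{polyhedral corner} if $(K-x_0)\cap B(\bzero,\rho)=C\cap B(\bzero,\rho)$ for some point $x_0$, some $\rho>0$ and some convex polyhedral cone $C$. Proposition \ref{prop:example} does not affect the following conclusion of \cite[Theorem 1.2]{YZ}, which is the one used in \cite{PZ}.

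\begin{cor}\label{cor:affine}
A self-affine tile with a polyhedral corner is an affine image of $E+[0,1]^n$ for a finite set $E\subset(\Z^+)^n$.
\end{cor}

As for notation, $A^\circ$, $\overline A$ and $\partial A$ refer to the topology of $\R^n$, $B(x,r)$ is the open Euclidean ball, $\be_1,\dots,\be_n$ is the standard basis, and $\SJ^*=\SJ\setminus\{\bzero\}$.

\medskip

Section \ref{sec:minimal} proves Theorem \ref{thm:main}$(i)$, and Section \ref{sec:cubes} proves $(ii)$ and $(iii)$. Corollary \ref{cor:affine} is derived in Section \ref{sec:affine}. The counterexample is given in Appendix \ref{app}.

\section{\textbf{The minimal translations form a basis}}\label{sec:minimal}

Let $(T,\SJ)$ be as in Theorem \ref{thm:main}. Let $M$ be the set of minimal elements of $\SJ^*$ with respect to $\preceq$, and put
$$P=C\setminus(\SJ^*+C).$$
By \eqref{eq:kappa}, a bounded set meets only finitely many of the cones $t+C$, $t\in\SJ$. Hence any union of these cones is closed, and every element of $\SJ^*$ lies above an element of $M$.

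\begin{lemma}\label{lem:P}
$P\subset T$, and the sets $P+t$, $t\in\SJ$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Since $T+t\subset t+C$, no tile other than $T$ meets $P$. Thus $P\cap T=P\cap U$, and this set is both closed and open in $P$. It contains $\bzero$, and $P$ is star-shaped about $\bzero$, hence connected. Therefore $P\subset T$.

The set $P$ is open in $C$. So if $x$ belongs to $P+s$ and $P+t$, then so does $x+c$ for every small $c\in C$. The tiles $T+s$ and $T+t$ then share a set of positive measure, and $s=t$.
\end{proof}

We use two standard facts \cite[Sections 18--19]{Rock}. First, $C$ is generated by its extreme rays. Second,
$$C=\{x;\ \ell_1(x)\geq0,\dots,\ell_m(x)\geq0\}$$
for some linear functionals $\ell_k$, which we choose so that no inequality is redundant.

\begin{lemma}\label{lem:key}
Each $\ell_k$ is non-zero on at most one element of $M$.
\end{lemma}

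\begin{proof}
Suppose that $\ell_k(a)>0$ and $\ell_k(b)>0$ for distinct $a,b\in M$. As the $k$-th inequality is not redundant, some vector $v$ violates it and satisfies all the others. By scaling, we may take $v$ as short as we wish.

For short $v$ we have $a+v\in C$, because $\ell_k(a)>0$. Next, $a+v\notin a+C$, because $v\notin C$. Finally, by minimality $a$ lies outside the closed set $(\SJ^*\setminus\{a\})+C$, and hence so does $a+v$. This shows that $a+v\in P$. In the same way $b+v\in P$. Now
$$a+(b+v)=b+(a+v)$$
is a common point of $P+a$ and $P+b$, contrary to Lemma \ref{lem:P}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}$(i)$.}
Since $P\subset T$ is bounded, each extreme ray of $C$ contains a point outside $P$, that is, a point $a+c$ with $a\in M$ and $c\in C$. By extremality, $a$ lies on that ray. So $M$ generates $C$.

Since $C$ contains no line, for each $a\in M$ some $\ell_k$ is non-zero at $a$. By Lemma \ref{lem:key}, this $\ell_k$ vanishes on the rest of $M$. So $M$ is linearly independent. Thus $M$ is a basis generating $C$. \hfill$\Box$

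\section{\textbf{From unit chords to unit cubes}}\label{sec:cubes}

From now on $T=\overline{T^\circ}$. Let $\varphi$ be a linear map taking the standard basis onto $M$. The conditions $T\subset U$ and $T\subset D\subset U$ are invariant under invertible linear maps. After applying $\varphi^{-1}$, we may therefore assume that $C=(\R^+)^n$ and $M=\{\be_1,\dots,\be_n\}$. Writing $\sigma(x)=x_1+\cdots+x_n$, we have
\begin{equation}\label{eq:height}
\be_1,\dots,\be_n\in\SJ,\qquad \sigma(t)\geq1\ \text{ for all }t\in\SJ^*.
\end{equation}

We first replace the tiles by sets which are truly disjoint. A \emph{half-open box} is a product of $n$ bounded intervals $[p_i,q_i)$.

\begin{lemma}\label{lem:boxes}
There is a finite union $X$ of half-open boxes such that $\overline X=T$, and the sets $X+t$, $t\in\SJ$, are pairwise disjoint and cover $U$.
\end{lemma}

\begin{proof}
Let $x\in\partial T\cap C^\circ$. Then $x$ is a limit of points of $U\setminus T$, so $x\in T+t$ for some $t\in\SJ^*$. The open set $T^\circ+t$ misses $T^\circ$, hence also its closure $T$. Therefore $x-t\in\partial T$.

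The step from $x$ to $x-t$ lowers $\sigma$ by at least $1$, and $t$ belongs to the finite set $\SJ\cap(T-T)$. After at most $\max_T\sigma$ such steps we reach $\partial C$. It follows that $\partial T$ is contained in finitely many hyperplanes of the form $x_i=c$.

Each open cell cut out by these hyperplanes either lies in $T$ or misses $T$. The cells lying in $T$ are bounded boxes. Let $X$ be the union of the corresponding half-open boxes; then $\overline X=\overline{T^\circ}=T$. For any $x\in\R^n$, $t\in\SJ$ and small $\varepsilon>0$, the cube $x+(0,\varepsilon)^n$ lies in $T+t$ if $x\in X+t$, and misses $T+t$ otherwise. Such a cube cannot lie in two tiles. If $x\in U$, it meets one of the finitely many tiles near $x$. The lemma follows.
\end{proof}

A \emph{chord} of a finite union of half-open boxes is a connected component of its intersection with an axis-parallel line. It is a half-open segment $[p,p+\lambda\be_i)$ with $\lambda>0$.

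\begin{lemma}\label{lem:chords}
Every chord of $X$ has length $1$.
\end{lemma}

\begin{proof}
No chord is longer than $1$, since $X\cap(X+\be_i)=\emptyset$. Suppose that $I=[p,q)$ is a chord in direction $\be_i$ which is \emph{short}, that is, of length less than $1$. As $q\in T\setminus X$ and $T\subset U$, we have $q\in I'+t$ for some $t\in\SJ^*$ and some chord $I'$ of $X$ in the same direction.

The segment $I'+t$ contains $q$, while $I$ and $I+\be_i$ do not. All three are chords, on one line, of members of the disjoint family $\{X+s\}_{s\in\SJ}$. Hence $I'+t$ is disjoint from the other two. So it begins at $q$ and ends no later than $p+\be_i$.

Consequently $I'$ is short as well, and the midpoint of $I'+t$ lies at most $1/2$ beyond the midpoint of $I$. By \eqref{eq:height}, the value of $\sigma$ at the midpoint drops by at least $1/2$ when we pass from $I$ to $I'$. This can be repeated indefinitely, which is impossible since $\sigma\geq0$ on $X$.
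\end{proof}

\begin{lemma}\label{lem:peel}
If all chords of a finite union $Y$ of half-open boxes have length $1$, then $Y$ is a finite disjoint union of translates of $[0,1)^n$.
\end{lemma}

\begin{proof}
Suppose $Y\neq\emptyset$, and let $u$ be its lexicographically first point. Let $F_k$ consist of the points of $u+[0,1)^n$ which agree with $u$ in the first $k$ coordinates. Then $F_n=\{u\}\subset Y$. Suppose that $F_k\subset Y$ with $k\geq1$, and let $y\in F_k$. The points $y-\delta\be_k$, $\delta>0$, precede $u$, so the chord through $y$ in direction $\be_k$ is $[y,y+\be_k)$. Thus $F_{k-1}\subset Y$. We conclude that $F_0=u+[0,1)^n\subset Y$.

The chords of this cube have length $1$, so they are entire chords of $Y$. Removing the cube therefore leaves a set which satisfies the same hypothesis and has volume smaller by $1$. After finitely many removals nothing is left.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}$(ii)$ and $(iii)$.}
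By the three lemmas, $X$ is a disjoint union $E+[0,1)^n$ with $E$ finite. Taking closures gives $(ii)$.

The cubes $u+[0,1)^n$, $u\in E+\SJ$, are pairwise disjoint and cover $U$. Suppose that $(E+\SJ)\cap D$ contains a non-integer point, and choose such a point $u$ with $\sigma(u)$ least. Let $z$ be obtained by rounding down the coordinates of $u$. Then $z\in D\subset U$, so $z\in u'+[0,1)^n$ for some $u'\in E+\SJ$. Here $u'\in D$ and $\sigma(u')\leq\sigma(z)<\sigma(u)$. Hence $u'$ is an integer point, which forces $u'=z$. But then $u$ lies in the two distinct cubes based at $u'$ and at $u$, a contradiction.

Since $\bzero\in E\cap\SJ$ and $E\subset T\subset D$, both $E$ and $\SJ\cap D$ are contained in $(E+\SJ)\cap D$. This proves $(iii)$. \hfill$\Box$

\medskip

\noindent\textbf{Proof of Corollary \ref{cor:global}.}
Apply the theorem with $D=U=C$. If $C=(\R^+)^n$, then $M$ has one point on each positive half-axis, so $\varphi$ can be taken positive diagonal. In the new coordinates the integer cubes $u+t+[0,1)^n$, $(u,t)\in E\times\SJ$, partition $(\R^+)^n$. This means that $E\oplus\SJ=(\Z^+)^n$. \hfill$\Box$

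\section{\textbf{Corners of self-affine tiles}}\label{sec:affine}

\noindent\textbf{Proof of Corollary \ref{cor:affine}.}
A self-affine tile $K$ satisfies $K=\overline{K^\circ}$ (see \cite{LW}); in particular, the cone $C$ of a corner necessarily spans $\R^n$. Iterating $\bA K=K+\SD$ shows that $K-x_0$ is a union of $|\det\bA|^k$ translates of $T=\bA^{-k}K$. By comparison of volumes, their pairwise intersections have measure zero.

Since $\bA$ is expanding, we can choose $k$ with $\kappa(C)\diam(T)<\rho/2$. The translates which meet $B(\bzero,\rho/2)$ then lie in $(K-x_0)\cap B(\bzero,\rho)\subset C$, and they cover $C\cap B(\bzero,\rho/2)$. Corollary \ref{cor:ball} applies with $R=\rho/2$, so $T$, and with it $K=\bA^kT$, has the required form. \hfill$\Box$

\appendix
\section{\textbf{Proof of Proposition \ref{prop:example}}}\label{app}

Fix an irrational $\theta\in(0,1)$. With $i,j$ denoting integers, put
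\begin{align*}
T_0&=[0,1]^2\cup\big((10,10+\theta)+[0,1]^2\big),\\
\SJ_1&=\{(i,j);\ 0\leq i\leq9,\ j\geq0\},\\
\SJ_2&=\{(i,j+\theta);\ 10\leq i\leq19,\ 0\leq j\leq9\}.
\end{align*}
The translates of the two squares of $T_0$ by $\SJ_1$ tile, respectively,
$$[0,10]\times[0,\infty)\quad\text{and}\quad[10,20]\times[10+\theta,\infty).$$
Their translates by $\SJ_2$ tile
$$[10,20]\times[\theta,10+\theta]\quad\text{and}\quad[20,30]\times[10+2\theta,20+2\theta].$$
These four regions do not overlap. So $(T_0,\SJ_1\cup\SJ_2)$ is a local tiling of $(\R^+)^2$, and every uncovered point $(x,y)$ of the quadrant satisfies $x>20$ or $x-y>9$.

Let $L(x,y)=(x+y,\,4(x-y))$, and set
$$C=L((\R^+)^2),\qquad T=L(T_0),\qquad \SJ=L(\SJ_1\cup\SJ_2).$$
On $T_0$, the function $x+y$ varies by less than $23$, and $x-y$ by less than $3$. Hence
$$\diam(T)\leq\sqrt{23^2+12^2}<26.$$
If $|L(x,y)|<32$, then $x+y<32$ and $x-y<8$, and so $x<20$. Thus $(T,\SJ)$ is a local tiling of $C$ covering $C\cap B(\bzero,32)$.

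The set $T$ consists of two disjoint parallelograms. Suppose that $T=\varphi(E+[0,1]^2)$ with $\varphi$ linear and $E\subset\Z^2$. Then $\varphi$ is invertible, and the vertices of both parallelograms lie in the lattice $\varphi(\Z^2)$. So the lattice $L^{-1}\varphi(\Z^2)$ contains $(1,0)$, $(0,1)$ and $(10,10+\theta)$. It therefore contains both $(0,1)$ and $(0,\theta)$, which is impossible for irrational $\theta$. \hfill$\Box$

\end{document}
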